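# A short proof of the algorithmic local lemma for resampling oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Vondrák proved that their algorithm MaximalSetResample makes the Lovász Local Lemma constructive whenever resampling oracles are available, even if the local lemma condition has no slack. We give a one-page proof from first principles. It uses a potential function on the set of events known to be false. The potential is the alternating independence polynomial, with the term of each independent set $I$ multiplied by $1+\varepsilon|I|$. The same potential handles the cluster expansion and Shearer criteria. We also show that the Harvey–Vondrák bound for this algorithm is tight up to a constant factor.

## 1. Introduction

### The setting

Let $E_1,\dots,E_n$ be events in a probability space $(\Omega,\mu)$, with $p_i=\mu(E_i)>0$. Let $G$ be an undirected graph on $[n]$. Write $\Gamma(i)$ for the set of neighbours of $i$, and put $N_i=\Gamma(i)\cup\{i\}$ and $N_J=\bigcup_{j\in J}N_j$. We abbreviate $K\cup\{i\}$ to $K+i$ and $K\setminus\{i\}$ to $K-i$.

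A *resampling oracle* for $E_i$ is a randomized map $r_i:\Omega\to\Omega$, using fresh randomness at each call, with two properties.

- **(R1)** If $\omega$ has law $\mu(\,\cdot\mid E_i)$, then $r_i(\omega)$ has law $\mu$.
- **(R2)** If $j\notin N_i$ and $\omega\notin E_j$, then $r_i(\omega)\notin E_j$.

*MaximalSetResample* [HV] draws $\omega\sim\mu$ and then works in rounds. Each round starts with $J=\emptyset$. While some $E_i$ with $i\notin N_J$ holds, the algorithm takes the least such $i$, adds it to $J$, and replaces $\omega$ by $r_i(\omega)$. It stops when no event holds. Let $T$ be the total number of oracle calls.

Throughout, **sums over $I$ run over independent sets of $G$**, and $p^I=\prod_{i\in I}p_i$. Put
$$f(K)=\sum_{I\subseteq K}(-1)^{|I|}p^I\qquad(K\subseteq[n]).$$
Each of the three standard criteria comes with numbers $y_1,\dots,y_n>0$.

- **(GLL)** There are $x_i\in(0,1)$ with $p_i\le x_i\prod_{j\in\Gamma(i)}(1-x_j)$ for all $i$. Set $y_i=x_i/(1-x_i)$.
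- **(CLL)** (Cluster expansion [BFPS].) There are $y_i>0$ with $p_i\sum_{I\subseteq N_i}y^I\le y_i$ for all $i$.
- **(Sh)** (Shearer [S].) We have $f(K)>0$ for all $K$. Set $y_i=f([n]-i)/f([n])-1$. This is $q_{\{i\}}/q_\emptyset$ in the notation of [HV].

In each case let
$$Y=\sum_i y_i,\qquad L=\sum_i\ln(1+y_i).$$

**Theorem 1.** *Suppose that every event has a resampling oracle and that (GLL), (CLL) or (Sh) holds. Then MaximalSetResample almost surely finds a state avoiding all the events, and*
$$\mathbb E\,(1+\varepsilon)^T\le\frac{e^L}{1-\varepsilon Y}\qquad\text{for }0<\varepsilon<1/Y.\tag{1}$$
*In particular, for all $t\ge0$,*
$$\mathbb E\,T\le2(Y+2)L,\qquad \Pr\big[T\ge(2Y+1)(L+\ln2+t)\big]\le e^{-t}.\tag{2}$$

The main theorem of Harvey and Vondrák [HV, Theorem 1.2] is that under (GLL)
$$\mathbb E\,T=O(YL)=O\Big(\sum_i\frac{x_i}{1-x_i}\sum_j\ln\frac1{1-x_j}\Big).$$
They also prove this under (CLL) and (Sh), with the tail bound $\Pr[T>4Y(L+1+t)]\le e^{-t}$. All these statements follow from (2) when $Y\ge\frac12$.

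A lower bound on $Y$ is implicit in their statements: a single event of probability $x\to0$ has $\mathbb E\,T\ge x$, while $YL\sim x^2$. For $Y<\frac12$, (2) gives $\mathbb E\,T\le5Y$.

### Previous work

Moser and Tardos [MT] proved $\mathbb E\,T\le Y$ under (GLL) when resampling means redrawing independent variables. Pegden [P] extended this to (CLL), and Kolipaka and Szegedy [KS] extended it to (Sh). Their backward-looking witness arguments fail for general oracles [HV, Appendix A]. Such arguments can be recovered under an additional commutativity hypothesis [K, HIK].

Achlioptas, Iliopoulos and Kolmogorov [AIK] and Achlioptas, Iliopoulos and Sinclair [AIS] analyse more general local search algorithms, using forests and matrix norms. Their theorems require slack in the criterion, and their bounds diverge as the slack vanishes. The short proofs in [HV2] concern existence only.

To my knowledge, the simplest proof of the full theorem has remained the original one [HV, §5]. It has five parts:

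1. Executions are encoded as stable set sequences, whose probabilities are bounded by a coupling.
2. These sequences are summed using a second family of polynomials $q_I$, following [KS].
3. Both families of polynomials are shown to be log-submodular.
4. A convexity and continuity argument shows that every point of Shearer's region has a definite amount of slack.
5. (GLL) is shown to imply (Sh).

### What is new

We keep part 5, which is the classical local lemma induction. Parts 1 and 2 are replaced by one induction on the number of steps (Lemma 2). Parts 3 and 4 are replaced by two elementary identities, (5) and (6). Nothing is encoded or enumerated, and we never need to show that a larger probability vector satisfies any criterion.

The proof applies to every adaptive order of testing the events, provided that an event found to hold is resampled at once. Section 4 gives a matching lower bound. It answers negatively, for MaximalSetResample, the question in [HV, §6] of whether the quadratic loss relative to Moser–Tardos can be removed.

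Several ingredients are borrowed. Gilyén and Sattath [GS] wrote MaximalSetResample with a set of checked events in their work on the quantum local lemma, and bounded its running time by the methods of [HV]. Our use of (R1) is a one-step form of the coupling in [HV]. Our potential is the first-order approximation to $f$ at $(1+\varepsilon)p$. For $K=[n]$, this approximation appears in [HV, §5.5] as a lower bound obtained from convexity. The observation here is that the approximation itself satisfies the recursive inequality that controls the algorithm.

## 2. The proof

This section proves Theorem 1 under (GLL). It uses no outside results.

### Step 1. A potential bounds the running time

Consider the following algorithm.

> Draw $\omega\sim\mu$ and set $K=\emptyset$. While $K\ne[n]$, choose $i\notin K$ and test whether $\omega\in E_i$.
>
> - If no, set $K\leftarrow K+i$.
> - If yes, set $\omega\leftarrow r_i(\omega)$ and $K\leftarrow K\setminus N_i$.

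The *rule* for choosing $i$ may be any function of the previous answers. By (R2), the events indexed by $K$ are always false, so the final state avoids all events. At most $n$ consecutive answers can be "no", so the algorithm halts if it makes finitely many oracle calls.

MaximalSetResample corresponds to the following rule. Start with $J=\emptyset$. Choose the least $i\notin K\cup N_J$, first resetting $J$ to $\emptyset$ if there is no such $i$. Add $i$ to $J$ when the answer is "yes". The events indexed by $K$ are false, so skipping them does not change the sequence of oracle calls. We bound $T$ for every rule.

**Lemma 2.** *Let $\lambda\ge1$ and $c>0$. Suppose that $g:2^{[n]}\to[c,\infty)$ satisfies*
$$g(K)\ge g(K+i)+\lambda p_i\,g(K\setminus N_i)\qquad\text{whenever }i\notin K.\tag{3}$$
*Then $\mathbb E\,\lambda^T\le g(\emptyset)/c$.*

*Proof.* Scale $g$ so that $c=1$. Allow the loop to start from any set $K$, still with $\omega\sim\mu$. (Events indexed by $K$ may then hold, which is irrelevant here.) Let $T_m$ count the oracle calls in the first $m$ passes through the loop. We show by induction on $m$ that $\mathbb E\,\lambda^{T_m}\le g(K)$ for every $K$ and every rule. This is clear if $m=0$ or $K=[n]$.

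Otherwise, let $i$ be the first index tested. For any $\omega\in\Omega$, continue the algorithm from $\omega$ for $m-1$ passes as though the first answer had been "no". Let $A(\omega)$ be the expectation of $\lambda^{\text{number of calls}}$ in this continuation. Define $B(\omega)$ in the same way for "yes", with $\omega$ now the state after the first call. By (R1), conditional on a first answer "yes", that state has law $\mu$. Hence
$$\mathbb E\,\lambda^{T_m}=\int_{\Omega\setminus E_i}A\,d\mu+\lambda p_i\int_\Omega B\,d\mu\le g(K+i)+\lambda p_i\,g(K\setminus N_i)\le g(K).$$
For the first inequality, we enlarged the first integral to $\Omega$ and applied the induction hypothesis to both continuations. Finally, take $K=\emptyset$ and let $m\to\infty$. ∎

### Step 2. The classical induction

Let $i\notin K$. The independent subsets of $K+i$ that contain $i$ are the sets $I+i$ with $I\subseteq K\setminus N_i$ independent. This gives the standard recurrence [S, SS]
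$$f(K)=f(K+i)+p_i\,f(K\setminus N_i).\tag{4}$$
We claim that (GLL) implies
$$0<f(K)\le(1+y_i)\,f(K+i)\qquad\text{whenever }i\notin K.\tag{$*$}$$
As in [EL, HV], use induction on $|K|$. Since $f(\emptyset)=1$, the induction hypothesis makes $f$ positive on all subsets of $K$. Recall that $1/(1+y_j)=1-x_j$. Adding the elements of $K\cap\Gamma(i)$ to $K\setminus N_i$ one at a time gives
$$f(K)\ge f(K\setminus N_i)\prod_{j\in K\cap\Gamma(i)}(1-x_j)\ge\frac{p_i}{x_i}\,f(K\setminus N_i).$$
So (4) yields $f(K+i)\ge(1-x_i)f(K)$, which proves $(*)$.

### Step 3. The potential

From here on, the only hypothesis we use is $(*)$. Together with (4), it shows that $f$ is positive and decreasing. It also gives $f\ge e^{-L}$. Define
$$g(K)=\sum_{I\subseteq K}(-1)^{|I|}\,(1+\varepsilon|I|)\,p^I .$$
The same splitting that gave (4) gives, for $i\notin K$,
$$g(K)=g(K+i)+p_i\big(g(K\setminus N_i)+\varepsilon f(K\setminus N_i)\big).\tag{5}$$
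Next, $f(K)-f(K-j)$ is the sum of those terms of $f(K)$ with $j\in I$. Summing over $j\in K$ counts each term $|I|$ times, so
$$g(K)=f(K)-\varepsilon\sum_{j\in K}\big(f(K-j)-f(K)\big).\tag{6}$$
By $(*)$, the $j$th difference in (6) lies between $0$ and $y_jf(K)$. Therefore
$$(1-\varepsilon Y)f\le g\le f.$$
The upper bound turns (5) into (3) with $\lambda=1+\varepsilon$. The lower bound allows $c=(1-\varepsilon Y)e^{-L}$. Since $g(\emptyset)=1$, Lemma 2 gives (1).

To deduce (2), use $\ln(1+\varepsilon)\ge\varepsilon/(1+\varepsilon)$. With $\varepsilon=1/(1+Y)$, Jensen's inequality gives
$$\frac{\mathbb E\,T}{Y+2}\le L+\ln(1+Y)\le2L.$$
With $\varepsilon=1/(2Y)$, we get $\mathbb E\,e^{T/(2Y+1)}\le2e^L$, and Markov's inequality gives the tail bound. ∎

## 3. The other criteria

### Cluster expansion and Shearer

To finish Theorem 1, we only need to verify $(*)$ under (CLL) and (Sh). Both implications are known [HV, §5.7; SS]. We derive them from a general form of the induction in Step 2.

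**Lemma 3.** *Let $u,v:2^{[n]}\to\mathbb R$ satisfy $u(\emptyset)\ge0$ and $v>0$. Suppose that whenever $i\notin K$,*
$$u(K)\le u(K+i)+p_i\,u(K\setminus N_i),\qquad v(K)\ge v(K+i)+p_i\,v(K\setminus N_i).$$
*Then $u/v$ is nondecreasing under inclusion.*

*Proof.* Put $\rho=u(K)/v(K)$. We show by induction on $|K|$ that $u(K+i)\ge\rho\,v(K+i)$ for $i\notin K$. By the induction hypothesis, $u/v$ is nondecreasing on the subsets of $K$. Hence $\rho\ge0$ and $u(K\setminus N_i)\le\rho\,v(K\setminus N_i)$. It follows that
$$u(K+i)\ge u(K)-p_i\,u(K\setminus N_i)\ge\rho\big(v(K)-p_i\,v(K\setminus N_i)\big)\ge\rho\,v(K+i).\qquad∎$$

**(CLL) implies $(*)$.** Let $Z(S)=\sum_{I\subseteq S}y^I$. Take $u=f$ and $v(K)=Z([n]\setminus K)$. For $i\in S=[n]\setminus K$, we compute as in [HV]:
$$v(K)-v(K+i)=y_iZ(S\setminus N_i)\ge p_iZ(N_i)Z(S\setminus N_i)\ge p_iZ(S\cup N_i)=p_i\,v(K\setminus N_i).$$
The second inequality holds because an independent subset of $S\cup N_i$ splits into independent subsets of $N_i$ and $S\setminus N_i$. Lemma 3 now shows that $f>0$ and
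$$\frac{f(K)}{f(K+i)}\le\frac{v(K)}{v(K+i)}=1+y_i\frac{Z(S\setminus N_i)}{Z(S-i)}\le1+y_i.$$

**(Sh) implies $(*)$.** Fix $j$, and take $u(K)=f(K-j)$ and $v=f$. For $i\ne j$, the hypothesis on $u$ is (4) applied to $K-j$. For $i=j$, it holds because $u(K)=u(K+j)$ and $u>0$. So for $j\notin K$, Lemma 3 gives
$$\frac{f(K)}{f(K+j)}=\frac{u(K+j)}{v(K+j)}\le\frac{u([n])}{v([n])}=1+y_j.$$

This completes the proof of Theorem 1.

### The bounds with slack

The bounds of [HV] that assume slack also follow from Lemma 2. Suppose that $(1+\delta)p$ satisfies one of the three criteria, where $0<\delta\le1$. Let $f'$ and $L'$ be the corresponding quantities.

Our proofs of $(*)$ involve only the numbers $p_i$, so they apply to $f'$. Thus $f'$ is decreasing and $f'([n])\ge e^{-L'}$. Moreover, the recurrence (4) for $f'$ is exactly (3) with $\lambda=1+\delta$. Hence
$$\mathbb E\,(1+\delta)^T\le\frac1{f'([n])}\le e^{L'},\qquad\text{and so}\qquad\Pr\Big[T\ge\frac2\delta(L'+t)\Big]\le e^{-t}.$$

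For a bound depending only on $n$ and $\delta$, put $\lambda=1+\delta/2$ and $g(K)=\sum_{I\subseteq K}(-\lambda)^{|I|}p^I$. This function satisfies (3) with equality. Let $R$ be a random set containing each index independently with probability $\lambda/(1+\delta)$. Taking expectations term by term and using $f'>0$, we get
$$g(K)=\mathbb E\,f'(K\cap R)\ge\Pr[R=\emptyset]=(2+2/\delta)^{-n}.$$
Lemma 2 and Jensen's inequality give $\mathbb E\,T=O\big(\frac n\delta\log\frac2\delta\big)$.

## 4. The bound is tight

We always have $\ln(1+Y)\le L\le Y$. The following example shows that, for large $Y$, the order $YL$ is attained throughout this range. It develops an idea from [HV, Appendix A]: an oracle can store the information that a neighbouring event is false, and this can prolong an unrelated event.

**Proposition 4.** *Let $k\ge2$ and $m$ be integers with $\ln k\le m\le k$. There is an instance with $2m+1$ events, having resampling oracles and satisfying (GLL) with $Y=\Theta(k)$ and $L=\Theta(m)$, on which MaximalSetResample has $\mathbb E\,T\ge km/180$.*

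*Proof.* Let $\theta=2^{-1/k}$. A state consists of a counter $C$ and bits $a_j,b_j$ for $j\in[m]$. These are independent, with
$$\Pr[C=c]=(1-\theta)\theta^c\ \ (c\ge0),\qquad\Pr[a_j=1]=\tfrac23,\qquad\Pr[b_j=1]=\tfrac1{30}.$$
The events are $A_j=\{a_j=1\}$, $B_j=\{b_j=1\}$ and $D=\{C\ge1\}$, in the order $A_1,B_1,\dots,A_m,B_m,D$. The only edges are $A_jB_j$ for $j\in[m]$. Then (GLL) holds with $x_{A_j}=\frac45$, $x_{B_j}=\frac16$ and $x_D=\theta$. Thus
$$Y=\frac{21}{5}m+\frac{\theta}{1-\theta}=\Theta(k),\qquad L=m\ln6+\ln\frac1{1-\theta}=\Theta(m).$$

The oracles are as follows.

- For $A_j$, redraw $a_j$.
- For $D$, replace $C$ by $\max(C-1,0)$.
- For $B_j$, redraw $b_j$. Also apply to $(C,a_j)$ the involution that exchanges $(c,0)$ with $(c+k,1)$ for every $c\ge1$ and fixes all other pairs.

The geometric law is memoryless, and the involution preserves the measure because $\frac13=\frac23\theta^k$. This gives (R1). The involution never changes whether $D$ holds, so (R2) holds too.

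The events $A_j$ and $B_j$ have the same closed neighbourhood, and $A_j$ comes first. So the algorithm resamples $B_j$ only when $a_j=0$, and such a call never decreases $C$. Thus $C$ decreases by at most one per call, and it must reach $0$ before the algorithm stops.

Let $X$ count the indices $j$ with $(a_j,b_j)=(0,1)$ initially, so that $\mathbb E\,X=m/90$. In the first round, each of these $B_j$ is resampled before $D$. If $C\ge1$ initially, each such call raises $C$ by $k$, and therefore $T\ge kX$. The initial counter is independent of $X$, so $\mathbb E\,T\ge\theta km/90\ge km/180$. ∎

Taking $m=k$ gives $\mathbb E\,T=\Omega(Y^2)$. This lower bound concerns MaximalSetResample, and does not rule out a faster algorithm using the same oracles.

## References

- **[AIK]** D. Achlioptas, F. Iliopoulos, V. Kolmogorov. A local lemma for focused stochastic algorithms. *SIAM J. Comput.* 48 (2019). arXiv:1809.01537.
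- **[AIS]** D. Achlioptas, F. Iliopoulos, A. Sinclair. Beyond the Lovász Local Lemma: point to set correlations and their algorithmic applications. FOCS 2019. arXiv:1805.02026.
- **[BFPS]** R. Bissacot, R. Fernández, A. Procacci, B. Scoppola. An improvement of the Lovász Local Lemma via cluster expansion. *Combin. Probab. Comput.* 20 (2011).
- **[EL]** P. Erdős, L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*, 1975.
- **[GS]** A. Gilyén, O. Sattath. On preparing ground states of gapped Hamiltonians: an efficient quantum Lovász Local Lemma. FOCS 2017. arXiv:1611.08571.
- **[HIK]** D. G. Harris, F. Iliopoulos, V. Kolmogorov. A new notion of commutativity for the algorithmic Lovász Local Lemma. arXiv:2008.05569.
- **[HV]** N. J. A. Harvey, J. Vondrák. An algorithmic proof of the Lovász Local Lemma via resampling oracles. FOCS 2015; *SIAM J. Comput.* 49 (2020). Numbering follows arXiv:1504.02044.
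- **[HV2]** N. J. A. Harvey, J. Vondrák. Short proofs for generalizations of the Lovász Local Lemma: Shearer's condition and cluster expansion. arXiv:1711.06797.
- **[K]** V. Kolmogorov. Commutativity in the algorithmic Lovász Local Lemma. *SIAM J. Comput.* 47 (2018). arXiv:1506.08547.
- **[KS]** K. Kolipaka, M. Szegedy. Moser and Tardos meet Lovász. STOC 2011.
- **[MT]** R. A. Moser, G. Tardos. A constructive proof of the general Lovász Local Lemma. *J. ACM* 57 (2010).
- **[P]** W. Pegden. An extension of the Moser–Tardos algorithmic local lemma. *SIAM J. Discrete Math.* 28 (2014).
- **[S]** J. B. Shearer. On a problem of Spencer. *Combinatorica* 5 (1985).
- **[SS]** A. D. Scott, A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lovász Local Lemma. *J. Stat. Phys.* 118 (2005).
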